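\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\mk}{\Bbbk}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\BMW}{\mathrm{BMW}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\charr}{\mathrm{char}}
\newcommand{\op}{\mathrm{op}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
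\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{remark}
\newtheorem{ddef}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{ex}[subsubsection]{Example}

\title{Higher standard systems for diagram algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find, for all parameters, the exact degree up to which the extensions between cell modules are directed, for the partition, Brauer, walled Brauer, Temperley-Lieb, Jones, BMW and quantised walled Brauer algebras. Degree one is the subject of a classification by Coulembier and Zhang. We also answer their question on the faithfulness of the diagrammatic covers. All families but one are governed by a general theorem on towers with a pointed endofunctor. The Jones algebras at parameter zero are an exception, for which we correct the earlier results: their diagrammatic cover is never $1$-faithful, their cell modules form a standard system only after reordering, and their Schur algebra is neither $2$-faithful nor cellular.
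\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Extensions between the standard modules of a quasi-hereditary algebra go in one direction only, in every degree. The cell modules of a cellular algebra \cite{GL1} need not have this property. Hemmer and Nakano \cite{HN} discovered that Specht modules usually have it in low degrees. When it holds in degrees $0$ and $1$, the cell modules form a \emph{standard system} in the sense of \cite{DR}. Multiplicities in cell filtrations are then well defined, and the algebra has a $1$-faithful quasi-hereditary cover \cite{Ro}, called its \emph{Schur algebra}. Such results were obtained for Brauer algebras in \cite{HP}, and for partition and BMW algebras in \cite{HHKP}, under restrictions on the loop parameter $\delta$.

Coulembier and Zhang \cite[Theorem~D]{CZ} classified the parameters giving a standard system, for five families of diagram algebras over algebraically closed fields. Their tool is a cover $C$ of the diagram algebra $A$, obtained by truncating the diagram category. They compare $A$ and $C$ in degrees $0$ and $1$, see \cite[Theorem~F]{CZ}. In \cite[Question~G]{CZ} they ask for the exact degree of faithfulness, which they expect to grow with the number of strands. For Temperley-Lieb algebras the answer follows from work of Cruz and Erdmann \cite{CE} on Ringel duals of $q$-Schur algebras.

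In this paper we extend the classification from degree one to every degree, for arbitrary orders on the cell modules, and we include the quantum deformations.

\subsection{Higher standard systems}
Let $d\ge0$. Modules $\Theta(p)$, indexed by a finite poset, form a \emph{$d$-standard system} if
\begin{enumerate}
\item $\End(\Theta(p))$ is a division ring for each $p$;
\item $\Hom(\Theta(p),\Theta(p'))\ne0$ implies $p\le p'$;
\item $\Ext^i(\Theta(p),\Theta(p'))\ne0$ with $1\le i\le d$ implies $p<p'$.
\end{enumerate}
Thus a standard system is a $1$-standard system. Every family is declared to be $(-1)$-standard. For a cellular algebra $A$, let $\sigma(A)$ be the supremum of the $d$ for which the cell modules are $d$-standard for the cell order. Let $\sigma^\ast(A)\ge\sigma(A)$ be the supremum when all partial orders are allowed.

For a diagram algebra $A$ with cover $C$, let $f(A)$ be the supremum of the $k\ge-1$ for which $C$ is \emph{$k$-faithful}. As in \cite[\S2.8]{CZ}, this means that the Schur functor is bijective on $\Ext^i$, for $i\le k$, between modules filtered by proper standard modules.

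\subsection{Overview of main results}
Fix a field $\mk$ and $\delta\in\mk$. The \emph{classical} families are the partition, Brauer, walled Brauer, Temperley-Lieb and Jones algebras $\cP_n$, $\cB_n$, $\cB_{r,s}$, $\TL_n$ and $J_n$, with $n\ge2$ and $r\ge s\ge1$. For these we set $\ell=\charr(\mk)$, or $\ell=\infty$ in characteristic zero. The \emph{quantum} families are the Birman-Murakami-Wenzl algebras $\BMW_n$ and the quantised walled Brauer algebras $\cB^q_{r,s}$. For these, $\ell$ is the multiplicative order of $q^2\neq1$. When we speak of $\sigma(J_n)$ or of cell filtrations for $J_n$, we assume that $x^i-1$ splits over $\mk$ for all positive $i\in\{n,n-2,\ldots\}$, so that $J_n$ is cellular.

The following table defines when $A$ is \emph{degenerate}, and two numbers $m$ and $h$. We set $h=\infty$ whenever the condition in the last column fails.

\begin{center}
\small
\begin{tabular}{|l|l|l|l|}
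\hline
algebra $A$ & degenerate if & $m$ & $h$\\ \hline\hline
$\cP_n$ & $\delta=0$ & $n$ & $\ell-3$, if $\ell\le n$\\ \hline
$\cB_n$, $\BMW_n$ & $\delta=0$, $n$ even & $\lfloor n/2\rfloor$ & $\ell-3$, if $\ell\le n$\\ \hline
$\cB_{r,s}$, $\cB^q_{r,s}$ & $\delta=0$, $r=s$ & $s$ & $\ell-3$, if $\ell\le r$\\ \hline
$\TL_n$ & $\delta=0$, $n$ even & $\lfloor n/2\rfloor$ & $\infty$\\ \hline
$J_n$ & $\delta=0$, $n$ even & $\lfloor n/2\rfloor$ & $-1$, if $\ell$ divides a positive $i\in\{n,n-2,\ldots\}$\\ \hline
\end{tabular}
\end{center}

\begin{thmA}\label{ThmA}
Let $A$ be one of the algebras in the table.
\begin{enumerate}
\item If $A$ is not degenerate, then $\sigma(A)=\sigma^\ast(A)=h$.
\item If $A$ is degenerate and not a Jones algebra, then $\sigma(A)=\sigma^\ast(A)=\min(h,m-2)$.
\item If $A$ is a degenerate Jones algebra, then
$$\sigma(A)=\min(h,m-2,0)\qquad\text{and}\qquad\sigma^\ast(A)=\min(h,m-2,1).$$
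\end{enumerate}
\end{thmA}

For the classical families, the conditions in \cite[Theorem~D]{CZ} are precisely those for $\sigma^\ast(A)\ge1$. By part (3), that theorem fails for degenerate Jones algebras with the order used in \cite{CZ}, and becomes true when the order may be changed. We also obtain a converse to the statement on multiplicities in \cite[Corollary~E]{CZ}.

\begin{corA}\label{CorB}
For the classical families, the multiplicities in cell filtrations are independent of the filtration if and only if $\sigma^\ast(A)\ge1$.
\end{corA}

The next theorem answers \cite[Question~G]{CZ}. It does not require $C$ to be quasi-hereditary.

\begin{thmA}\label{ThmC}
In the three cases of Theorem~\ref{ThmA} we have, respectively,
$$f(A)=\infty,\qquad f(A)=m-2,\qquad f(A)=\min(m-2,0).$$
\end{thmA}

In the second case, Theorem~\ref{ThmGen} gives the optimal range separately for each layer below the top one, together with the first obstruction. The third case shows that the Jones entries of \cite[Theorems~F and~9.2.2]{CZ} are incorrect for $\delta=0$. To explain this, let $W_0$ be the cell module of $J_n$ without propagating lines. Let $W_-$ be the one with two propagating lines and the sign character. Let $\widehat W$ be the module spanned by the non-crossing matchings of $n$ points on a circle with one marked face.

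\begin{thmA}\label{ThmD}
Let $A=J_n$ with $\delta=0$ and $n\ge4$ even.
\begin{enumerate}
\item Over any field, $\Ext^1_A(W_0,W_-)\ne0$ and $\Ext^2_A(W_0,W_0)\ne0$.
\item Suppose that $n\ge6$, that $h=\infty$, and that the splitting assumption holds. The cell modules form a standard system once $W_-$ is placed above all others. The Schur algebra is $\End_A(A\oplus\widehat W)^{\op}$. It is not $2$-faithful and it is not cellular.
\end{enumerate}
\end{thmA}

\subsection{Methods}
Our general theorem rests on the complex that inserts a cup in all possible positions. This is an Amitsur complex; its first terms appear in the theory of abelian envelopes \cite{Co}. Other complexes of cups are used for the homology of Temperley-Lieb algebras in \cite{Sr,BBRS}. The theorem also produces a resolution of BGG type. For Temperley-Lieb algebras this is a known exact sequence of cell modules, see \cite{LS}. The treatment of Jones algebras uses the annular modules of Graham and Lehrer \cite{GL2}. From \cite{CZ} we use the general theory and the diagram bases, but nothing from its Section~9.

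\subsection{Structure of the paper}
Section~\ref{SecPrel} contains preliminaries. Part~\ref{PartGen} proves the general theorem. In Part~\ref{PartEx}, Section~\ref{SecMon} treats the monoidal diagram categories and Section~\ref{SecJones} the Jones algebras.

\section{Preliminaries}\label{SecPrel}

Modules over finite dimensional algebras are finite dimensional left modules. In a cell order, larger labels belong to smaller ideals.

\subsection{Towers}
We write $\cC(i,j)$ for the morphisms from $i$ to $j$ in a category $\cC$.

\begin{ddef}
A \emph{tower} is a $\mk$-linear category $\cC$ with objects $\mN=\{0,1,\ldots\}$, together with finite sets
$$Y(a,j)\subset\cC(a,j),\qquad \emptyset\neq B(a)\subset\cC(a,a),\qquad X(j,a)\subset\cC(j,a)\qquad(a\le j).$$
We require that $Y(a,a)=X(a,a)=\{1_a\}$, and that the products $ybx$ with $a\le\min(i,j)$ and $(y,b,x)\in Y(a,j)\times B(a)\times X(i,a)$ form a basis of $\cC(i,j)$.
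\end{ddef}

This is a special case of a weakly triangular decomposition \cite{GRS}. For $m\in\mN$ put
$$C=C_m=\bigoplus_{i,j\le m}\cC(i,j),\qquad A=\cC(m,m).$$
For a $C$-module $N$ we write $N(j)=1_jN$. The Schur functor is $F:N\mapsto N(m)$. We set $P_j=C1_j$.

The ideal $I_a\subset C$ generated by the $1_b$ with $b<a$ is spanned by the basis elements with middle index less than $a$, see \cite[\S2.3]{GRS}. The \emph{layer} $H_a=1_a(C/I_a)1_a$ thus has basis $B(a)$. Moreover, $I_{a+1}/I_a$ is projective over $C/I_a$ on both sides, so $C$ is exactly standardly stratified in the sense of \cite{CZ}. We view an $H_a$-module $V$ as a $C_a$-module supported on the object $a$, and let $\Delta_a(V)$ be the induced $C$-module. Then
\begin{equation}\label{eqDelta}
\Delta_a(V)=(C/I_a)1_a\otimes_{H_a}V,\qquad \Delta_a(V)(j)=\bigoplus_{y\in Y(a,j)}y\otimes V.
\end{equation}
The functor $\Delta_a$ is exact and $\Delta_m(V)=V$. The proper standard modules are the $\Delta_a(V)$ with $V$ simple. By \cite[Lemma~A.1.2]{CZ}, for all $i\geq0$,
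\begin{equation}\label{eqExt}
\Ext^i_C(\Delta_a(U),\Delta_b(V))\cong
\begin{cases}\Ext^i_{H_a}(U,V)&\text{if }a=b,\\0&\text{if }a<b.\end{cases}
\end{equation}
The module $\Delta_a(U)$ is a quotient of a sum of copies of $P_a$, with kernel filtered by modules $\Delta_b(U')$ with $b\le a$. Hence it has a resolution by sums of the $P_b$ with $b\le a$, and
\begin{equation}\label{eqRes}
\Ext^i_C(\Delta_a(U),N)\cong\Ext^i_{C_a}(U,N|_{C_a}).
\end{equation}

\subsection{Cell modules}\label{SecCell}
Suppose that each $H_a$ is cellular, with cell modules $W^0_a(p)$. The cell modules of $C$ and $A$ are
$$W_C(a,p)=\Delta_a(W^0_a(p)),\qquad W(a,p)=FW_C(a,p).$$
The \emph{cell order} is given by $(a,p)\le(b,p')$ if $a>b$, or if $a=b$ and $p\le p'$. These are the usual cell modules of our algebras, see \cite{CZ,Xi,RS}. Equation \eqref{eqExt} gives
\begin{equation}\label{eqSigma}
\sigma(C)=\min_{a\le m}\sigma(H_a).
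\end{equation}
The simple $H_a$-modules $D_a(\lambda)$ are the heads of the $W^0_a(\lambda)$, for $\lambda$ in a distinguished set of labels. The simple $C$-modules are the heads $L(a,\lambda)$ of the corresponding $W_C(a,\lambda)$. The projective cover of $L(a,\lambda)$ has a cell filtration with top section $W_C(a,\lambda)$, see \cite[\S2.9 and Theorem~5.1.8]{CZ}.

\subsection{Two constraints on standard systems}
The following lemmata hold for arbitrary orders. They will give our upper bounds on $\sigma^\ast$.

\begin{lemma}\label{LemEuler}
Let $\Theta$ be a $d$-standard system with $d\ge1$. Consider an exact sequence $0\to X_t\to\cdots\to X_0\to0$ of modules with chosen $\Theta$-filtrations, where $t\le d+1$. Then $\sum_i(-1)^i(X_i:\Theta(p))=0$ for every $p$.
\end{lemma}
\begin{proof}
Take $p$ maximal and set $M=\Theta(p)$. Then $\Ext^s(M,X_i)=0$ for $1\le s\le d$. The sections $M$ can be moved to the bottom of each filtration. They form the submodule
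$$X_i'\cong\Hom(M,X_i)\otimes_{\End(M)}M,$$
and $X_i/X'_i$ is filtered by the other sections.

Let $Z_i$ be the kernel of $X_i\to X_{i-1}$. For $1\le i<t$, dimension shifting embeds $\Ext^1(M,Z_i)$ into $\Ext^{t-i}(M,X_t)=0$. So $\Hom(M,X_\bullet)$ is exact, and hence so are $X'_\bullet$ and $X_\bullet/X'_\bullet$. This proves the claim for $p$. The other labels follow by induction on their number.
\end{proof}

\begin{lemma}\label{LemComp}
Suppose that the cell modules of $C$ form a standard system for an order $\preceq$. If $L(\mu)$ is a composition factor of $W_C(\nu)$, then $\mu\preceq\nu$.
\end{lemma}
\begin{proof}
Let $P$ be the projective cover of $L(\mu)$ and $Q$ the kernel of $P\to W_C(\mu)$. Rearrange the cell filtration of $Q$ so that the sections with labels $\succeq\mu$ form a submodule $Q'$. Then $\Ext^1_C(W_C(\mu),Q/Q')=0$, so $P/Q'\cong W_C(\mu)\oplus Q/Q'$. Since $P$ has simple head, $Q=Q'$. Now $\Hom_C(P,W_C(\nu))\ne0$ gives a label $\kappa\succeq\mu$ with $\Hom_C(W_C(\kappa),W_C(\nu))\ne0$. Hence $\mu\preceq\kappa\preceq\nu$.
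\end{proof}

\subsection{Hecke algebras}\label{SecHecke}
Let $\cH_n$ be the group algebra of the symmetric group in the classical case, and the Hecke algebra with parameter $q^2$ in the quantum case. We use the following known facts. For (H1)--(H3) see \cite{Mat}, and for (H4) see \cite{HN,PS,FK,FM,Cr}.
\begin{enumerate}
\item[(H1)] The algebra $\cH_n$ is self-injective and cellular, with the Specht modules $S^\lambda$ as cell modules. It is semisimple if $n<\ell$. If $\lambda$ is an $\ell$-core, then $S^\lambda$ is simple and projective.
\item[(H2)] The hook Specht modules $S_1,\ldots,S_\ell$ of $\cH_\ell$, in increasing order, are the cell modules of a block with simple modules $D_1,\ldots,D_{\ell-1}$. For $i<\ell$, the module $S_i$ has head $D_i$ and radical $D_{i-1}$, where $D_0=0$. Furthermore, $S_\ell\cong D_{\ell-1}$.
\item[(H3)] The module induced from $S^\lambda$ to $\cH_{n+1}$ has a Specht filtration, labelled by the partitions obtained by adding a box to $\lambda$.
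\item[(H4)] The ($q$-)Schur algebra is an $(\ell-3)$-faithful quasi-hereditary cover of $\cH_n$, whose standard modules are sent to the Specht modules.
\end{enumerate}

\begin{lemma}\label{LemHecke}
Set $H=\cH_n\otimes\cH_{n'}$. Then $\sigma(H)\ge\ell-3$. If $\ell\le n$ and $H$ is the top layer $H_m$ of $A$, then $\sigma^\ast(A)\le\ell-3$.
\end{lemma}
\begin{proof}
The first claim follows from (H4) and the K\"unneth formula. If $\ell=2\le n$, then $S^{(n)}\cong S^{(1^n)}$, so $\sigma^\ast(A)=-1$.

Let $3\le\ell\le n$. By (H2) there is an exact sequence $0\to S_1\to\cdots\to S_\ell\to0$. Induce it to $\cH_n$, tensor with a Specht module of $\cH_{n'}$, and inflate along $A\to H$. By (H3), the result is an exact sequence of $\ell$ modules with cell filtrations, and the partition $(n)$ occurs in exactly one term. By Lemma~\ref{LemEuler}, no order makes the cell modules $(\ell-2)$-standard.
\end{proof}

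\part{General theory}\label{PartGen}

\section{Pointed towers}

\subsection{Definition and main theorem}

\begin{ddef}\label{DefPointed}
A tower $\cC$ is \emph{pointed} if it has a linear endofunctor $T$ with $T(j)=j+1$ and a natural transformation $\eta:\mathrm{Id}\to T$, subject to the conditions below. For $0\le i\le j$ we write $u_i=T^i(\eta_{j-i})\in\cC(j,j+1)$.
\begin{enumerate}
\item[(P1)] For $j\ge1$, the morphism $\eta_j$ has a left inverse $r_j$.
\item[(P2)] We have $u_iY(a,j)\subset Y(a,j+1)$. There are maps $\partial:Y(a,j+1)\to Y(a,j)\cup\{0\}$ such that, with $\partial(1_a):=0$,
$$\partial(u_0y)=y,\qquad\partial(u_iy)=u_{i-1}\partial(y)\qquad\text{for }y\in Y(a,j),\ 1\le i\le j.$$
\end{enumerate}
A pointed tower is \emph{degenerate} if $\cC(0,0)=\mk$ and $\cC(1,0)\eta_0=0$.
\end{ddef}

In the Brauer category, $T$ adds two strands, $u_i$ inserts a cup, and $\partial$ deletes a cup joining the last two dots.

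For the rest of this section, $\cC$ is a degenerate pointed tower and $m\ge1$. For $j\ge1$, every $g\in\cC(0,j)$ equals $r_jT(g)\eta_0$. Hence $\cC(j,0)\cC(0,j)=0$, and there is a one-dimensional $C$-module $L$ supported on the object $0$. By (P1) the objects $1,\ldots,m$ are retracts of $m$. So $C/C1_mC=\mk$, and the modules killed by $F$ are the direct sums of copies of $L$. The \emph{depth} of a $C$-module $N$ is the infimum of the $i$ with $\Ext^i_C(L,N)\ne0$. We write $W_0=FP_0$, and note that $P_0=\Delta_0(\mk)$.

\begin{thm}\label{ThmGen}
Let $N$ be a $C$-module filtered by proper standard modules, and $V$ an $H_m$-module.
\begin{enumerate}
\item The depth of $N$ is at least $m$.
\item There are non-zero $H_a$-modules $V_a$, independent of $m$, with $V_0=\mk$, and an exact sequence
\begin{equation}\label{eqBGG}
0\to\Delta_m(V_m)\to\cdots\to\Delta_1(V_1)\to\Delta_0(V_0)\to L\to0.
\end{equation}
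\item For every $C$-module $M$, the map $\Ext^i_C(M,N)\to\Ext^i_A(FM,FN)$ is bijective for $i\le m-2$ and injective for $i=m-1$. Moreover,
$$\Ext^{m-1}_A(W_0,V)\cong\Hom_{H_m}(V_m,V).$$
\item Suppose that $\cC$ has a linear anti-involution fixing the objects, with associated duality ${}^\vee$. For $M=\Delta_a(U)$, the map in (3) is bijective for $i\le m+a-2$. If $a<m$, then
$$\Ext^{m+a-1}_A(F\Delta_a(U),V)\cong\Hom_{H_a}(V_a,U^\vee)\otimes\Hom_{H_m}(V_m,V),$$
whereas the corresponding extension group over $C$ is zero.
\end{enumerate}
\end{thm}

\subsection{Preparations}
We first relate depth to the Schur functor. Comparisons of this kind are familiar from the theory of dominant dimension, compare \cite{FK,Cr}.

\begin{lemma}\label{LemDepth}
Suppose that $N$ has depth at least $d$ and that $\Ext^i_C(M,L)=0$ for $i<a$. Then $\Ext^i_C(M,N)\to\Ext^i_A(FM,FN)$ is bijective for $i<c:=a+d-1$, and there is an exact sequence
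$$0\to\Ext^{c}_C(M,N)\to\Ext^{c}_A(FM,FN)\to\Ext^a_C(M,L)\otimes\Ext^d_C(L,N)\to\Ext^{c+1}_C(M,N).$$
\end{lemma}
\begin{proof}
Complete the adjunction unit to a triangle
$$\Gamma\to N\to\RHom_A(1_mC,FN)\to$$
in the bounded below derived category. Since $F\Gamma=0$, the cohomology modules of $\Gamma$ are sums of copies of $L$. Since $FL=0$, we have $\RHom_C(L,\Gamma)\cong\RHom_C(L,N)$. Considering the lowest non-zero cohomology of $\Gamma$ gives $H^t(\Gamma)=0$ for $t<d$ and $H^d(\Gamma)\cong L\otimes\Ext^d_C(L,N)$.

It follows that $\Ext^i_C(M,\Gamma)$ vanishes for $i<a+d$, and is the displayed tensor product for $i=a+d$. Now apply $\RHom_C(M,-)$ to the triangle.
\end{proof}

Naturality of $\eta$ gives $u_lu_i=u_{i+1}u_l$ for $l\le i$. Therefore the morphisms
$$d_j=\sum_{i=0}^j(-1)^iu_i=\eta_j-T(d_{j-1})\in\cC(j,j+1),\qquad d_{-1}=0,$$
satisfy $d_{j+1}d_j=0$. Right multiplication by them defines a complex of projective $C$-modules
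$$K:\qquad P_m\to\cdots\to P_1\to P_0.$$

\begin{lemma}\label{LemK}
We have $H_0(K)=L$, and $H_t(K)$ is a sum of copies of $L$ for $t<m$.
\end{lemma}
\begin{proof}
Fix $1\le j\le m$. For $g\in\cC(t,j)$ set $\theta(g)=r_jT(g)\in\cC(t+1,j)$. Then
$$\theta(g)d_t=r_jT(g)\eta_t-r_jT(gd_{t-1})=g-\theta(gd_{t-1}).$$
So $K(j)$ is exact in degrees less than $m$. Finally, $H_0(K)(0)=\mk$ by degeneracy.
\end{proof}

\begin{lemma}\label{LemAcyc}
For $N=\Delta_a(U)$, the complex $\Hom_C(K,N)$ is exact in degrees less than $m$.
\end{lemma}
\begin{proof}
This is the complex $N(0)\to\cdots\to N(m)$ with differentials $d_j$. By \eqref{eqDelta}, $\partial\otimes\mathrm{id}_U$ defines linear maps $\partial:N(j+1)\to N(j)$. Condition (P2) gives $\partial d_j+d_{j-1}\partial=\mathrm{id}$ on $N(j)$ for $j<m$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmGen}}

\begin{proof}[Proof of part (1)]
We may assume that $N=\Delta_a(U)$. Suppose that its depth is $d<m$, and consider the spectral sequence
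\begin{equation}\label{eqSS}
E_2^{s,t}=\Ext^s_C(H_t(K),N)\ \Longrightarrow\ H^{s+t}\Hom_C(K,N).
\end{equation}
By Lemma~\ref{LemK}, $E_2^{s,t}=0$ when $s<d$ and $t<m$. Hence $E_2^{d,0}=\Ext^d_C(L,N)\ne0$ survives. This contradicts Lemma~\ref{LemAcyc}.
\end{proof}

\begin{proof}[Proof of part (2)]
We use induction on $m$, starting from $\Delta_0(\mk)=L$ over $C_0$. Inducing the resolution from $C_{m-1}$ to $C$ gives a complex
$$X:\qquad0\to\Delta_{m-1}(V_{m-1})\to\cdots\to\Delta_0(V_0)\to L\to0,$$
with $L$ in homological degree $-1$. It is exact on the objects less than $m$, so its homology modules $Z_t$ are $H_m$-modules.

Let $I$ be an injective cogenerator for $H_m$. By \eqref{eqExt}, we have $\Ext^{>0}_C(Z_t,I)=0$, and $\RHom_C(\Delta_a(V_a),I)=0$ for $a<m$. Computing $\RHom_C(X,I)$ from the homology of $X$ and from its terms thus gives
$$\Hom_C(Z_t,I)\cong\Ext^{t+1}_C(L,I).$$
By part (1), $Z_t=0$ for $t<m-1$. Setting $V_m=Z_{m-1}$ yields \eqref{eqBGG}.

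If $V_m$ were zero, then $L$ would have a resolution of length $m-1$ by modules of depth at least $m$. Dimension shifting would embed $\Hom_C(L,L)$ into $\Ext^{m-1}_C(L,\Delta_{m-1}(V_{m-1}))=0$. So $V_m\ne0$.
\end{proof}

\begin{proof}[Proof of parts (3) and (4)]
Equations \eqref{eqBGG} and \eqref{eqExt} give
\begin{equation}\label{eqTop}
\Ext^m_C(L,V)\cong\Hom_{H_m}(V_m,V).
\end{equation}
Part (3) now follows from Lemma~\ref{LemDepth} with $a=0$ and $d=m$, since $\RHom_C(P_0,V)=0$.

In part (4), equation \eqref{eqRes} and duality give $\Ext^i_C(\Delta_a(U),L)\cong\Ext^i_{C_a}(L,U^\vee)$. By part (1) and \eqref{eqTop} for $C_a$, this is zero for $i<a$ and is $\Hom_{H_a}(V_a,U^\vee)$ for $i=a$. We conclude by Lemma~\ref{LemDepth} and \eqref{eqExt}.
\end{proof}

\subsection{Consequences for cell modules}

\begin{cor}\label{CorGen}
We have $f(A)=m-2$. If all layers are cellular and $H_m$ is self-injective, then
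$$\sigma(A)=\min\bigl(m-2,\sigma(H_0),\ldots,\sigma(H_m)\bigr).$$
\end{cor}
\begin{proof}
The first claim follows from Theorem~\ref{ThmGen}(3), taking for $V$ a simple quotient of $V_m$.

If $H_m$ is self-injective, then $V_m$ embeds in a free module, which has a cell filtration. So $\Hom_{H_m}(V_m,W^0_m(p))\ne0$ for some $p$, and $\Ext^{m-1}_A(W_0,W(m,p))\ne0$. As $W_0$ has the largest label, $\sigma(A)\le m-2$. In degrees up to $m-2$ the extension groups over $A$ and $C$ agree, so \eqref{eqSigma} completes the proof.
\end{proof}

\begin{prop}\label{PropOrder}
Suppose that $m\ge2$, that all layers are cellular, and that
\begin{equation}\label{eqStar}
[V_m:D_m(\lambda)]\ne0\quad\text{and}\quad\Hom_{H_m}(V_m,W^0_m(\lambda))\ne0\qquad\text{for some }\lambda.
\end{equation}
Then $\sigma^\ast(A)\le m-2$.
\end{prop}
\begin{proof}
Assume that the cell modules of $A$ are $(m-1)$-standard for an order $\preceq$. By Theorem~\ref{ThmGen}(3), those of $C$ form a standard system for $\preceq$. Denote the label of $W_0$ by $0$. We claim that all composition factors of $\Delta_a(V_a)$ have labels $\preceq0$.

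For $a=0$ this is Lemma~\ref{LemComp}. Let $a>0$, and let $D_a(\mu)$ be a composition factor of $V_a$. Then $L(a,\mu)$ is a composition factor of $\Delta_a(V_a)$ that is non-zero on the object $a$. The kernel of $\Delta_a(V_a)\to\Delta_{a-1}(V_{a-1})$ vanishes on that object. So $L(a,\mu)$ occurs in $\Delta_{a-1}(V_{a-1})$, and $(a,\mu)\preceq0$ by induction. Since $\Delta_a(V_a)$ is filtered by quotients of such modules $W_C(a,\mu)$, Lemma~\ref{LemComp} proves the claim.

For $\lambda$ as in \eqref{eqStar} we obtain $(m,\lambda)\preceq0$. However, $\Ext^{m-1}_A(W_0,W(m,\lambda))\ne0$ by Theorem~\ref{ThmGen}(3), a contradiction.
\end{proof}

\part{Diagram algebras}\label{PartEx}

\section{Monoidal diagram categories}\label{SecMon}

\subsection{The towers}\label{SecTowers}
In the partition category, the object $j$ consists of $j$ dots. In the Brauer, Temperley-Lieb and Jones categories it consists of $2j$ or $2j+1$ dots, according to the parity of $n$. For $\cB_{r,s}$ we use oriented Brauer diagrams, and the object $j$ is the word $\uparrow^{r-s}(\downarrow\uparrow)^j$. In each case $A\cong\cC(m,m)$, and $C$ is isomorphic to the cover in \cite{CZ}.

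Let $B(a)$ consist of the permutation diagrams in $\cC(a,a)$. Let $Y(a,j)$ consist of the diagrams in which the lower dots lie in distinct propagating blocks, in the order of the leftmost upper dots of those blocks. In the oriented case, the order is imposed for each orientation separately. Let $X(j,a)$ be the reflection of $Y(a,j)$. Each diagram is uniquely a product $ybx$, see \cite[\S8.3--8.4]{CZ}, so we have towers.

For $\BMW_n$ and $\cB_{r,s}^q$ we use the same objects in the Kauffman and the oriented skein category. The twist parameter $z\in\mk^\times$ satisfies, respectively,
$$z-z^{-1}=(q-q^{-1})(\delta-1)\qquad\text{and}\qquad z-z^{-1}=(q-q^{-1})\delta.$$
Call a tangle \emph{layered} if each strand lies in its own plane and has no self-crossings. Choosing one layered lift of each classical diagram gives a basis, see \cite{Mo,Br}. We lift $Y$, $B$ and $X$ with the cups and caps in front of the propagating strands. In the oriented case we also put the upward propagating strands in front of the downward ones. The products $ybx$ are then layered up to isotopy, so we again have towers.

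The layers are algebras $\cH_i$ for the partition, Brauer and BMW algebras, and $\cH_i\otimes\cH_{i'}$ for the walled algebras. They are $\mk$ for $\TL_n$, and group algebras of cyclic groups for $J_n$.

\begin{lemma}\label{LemPointed}
All these towers, except the Jones tower, are pointed and have an anti-involution fixing the objects. They are degenerate when $A$ is. In all families, $F$ is an equivalence when $A$ is not degenerate.
\end{lemma}
\begin{proof}
For the partition category, let $T$ add one vertical strand on the right, and let $\eta$ add an upper singleton. For $j\geq1$, merging the last two dots is a left inverse of $\eta_j$. In the other cases, let $T$ add two strands and let $\eta$ add a cup. If the object $j$ is non-empty, a left inverse of $\eta_j$ joins its last dot to the first new dot by a cap. This proves (P1).

The morphism $u_i$ inserts a singleton, or a cup, before the last $i$ dots, or pairs of dots. This preserves $Y$. Let $\partial$ delete the last upper dot if it is a singleton, respectively the last two upper dots if they form a cup, and let $\partial$ be zero otherwise. Then (P2) holds. In the quantum case, we first lift the elements of $Y$ that are not of the form $u_iy$, and obtain the other lifts by applying the $u_i$. The inserted cups cross nothing, so this is unambiguous and (P2) persists.

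The anti-involution turns diagrams upside down and reverses orientations. When the object $0$ is empty, $\cC(1,0)\eta_0=\mk\delta$. Finally, if $A$ is not degenerate, then $\eta_0$ also has a left inverse. So every object $j\le m$ is a retract of $m$, and $F$ is an equivalence. This last argument applies to the Jones category too, since it contains the Temperley-Lieb category.
\end{proof}

\subsection{The top term for Brauer and BMW algebras}
Condition \eqref{eqStar} is clear when $H_m$ is semisimple. We need one further case.

\begin{lemma}\label{LemBMW}
Let $A$ be $\cB_{2m}$ or $\BMW_{2m}$, with $\delta=0$, $m\ge2$ and $\ell\ge m+2$. Then \eqref{eqStar} holds.
\end{lemma}
\begin{proof}
For a partition $\alpha$ of $m$ into distinct parts, let $\kappa(\alpha)$ be the partition with Frobenius symbol $(\alpha_1,\alpha_2,\ldots\mid\alpha_1-1,\alpha_2-1,\ldots)$. We claim that, possibly after conjugating all labels,
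\begin{equation}\label{eqChar}
[V_m]=\sum_\alpha[S^{\kappa(\alpha)}]
\end{equation}
in the Grothendieck group of $\cH_{2m}$.

The equation $\delta=0$ forces $z=q^{-1}$ or $z=-q$. Replacing $q$ by $-q^{-1}$ preserves the category, interchanges these cases, and conjugates the labels in the Grothendieck group. So it suffices to consider the specialisations of the Kauffman category over $R=\mZ[q^{\pm1}]$ with $z=q^{-1}$ and $\delta=0$. These include the Brauer category, at $q=1$.

The construction of \eqref{eqBGG} can be carried out over $R$. Indeed, by induction $X(m)$ is a bounded complex of finitely generated projective $R$-modules. It is exact below its top degree over every residue field. It therefore splits, and its top kernel is projective and commutes with base change. By Tits' deformation theorem and the existence of decomposition maps \cite[\S7.4]{GP}, it is enough to prove \eqref{eqChar} for $q=1$ over $\mathbb{Q}$.

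There, exactness of \eqref{eqBGG} on the object $m$ gives the following identity of Frobenius characteristics, in the notation of \cite{Mac}:
$$\sum_{a=0}^m(-1)^a\,\mathrm{ch}(V_a)\,h_{m-a}[h_2]=0\qquad(m\ge1).$$
Hence $\mathrm{ch}(V_m)=e_m[h_2]$, which equals $\sum_\alpha s_{\kappa(\alpha)}$ by Littlewood's identity \cite[I.5, Example~9]{Mac}. This proves \eqref{eqChar}.

Exactly one hook occurs in \eqref{eqChar}, namely $(m+1,1^{m-1})$ or its conjugate. It has one hook length $2m$, and its other hook lengths are at most $m$. If $\ell\ne2m$, it is an $\ell$-core. Its Specht module is then a simple direct summand of $V_m$, and \eqref{eqStar} follows.

If $\ell=2m$, this Specht module is $S_i$ in (H2), for some $1<i<\ell$. The summand $U$ of $V_m$ in that block has the two composition factors $D_i$ and $D_{i-1}$. If $D_{i-1}$ is a quotient of $U$, then $\Hom(U,S_i)\ne0$. Otherwise $U$ is a quotient of the projective cover of $D_i$, which is an extension of $S_i$ by a submodule $S_{i+1}$. That submodule maps into the radical $D_{i-1}$ of $U$, hence to zero, and $U\cong S_i$. In both cases \eqref{eqStar} holds.
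\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{ThmA} and~\ref{ThmC} in cases (1) and (2)]
In every family we have
\begin{equation}\label{eqh}
\sigma(C)\ge h\qquad\text{and}\qquad\sigma^\ast(A)\le h.
\end{equation}
If $h=\infty$, all layers are semisimple and this follows from \eqref{eqSigma}. If $h<\infty$ and $A$ is a Jones algebra, some layer $\mk[x]/(x^i-1)$ has two isomorphic cell modules, because $x^i-1$ has a repeated root. The other cases follow from Lemma~\ref{LemHecke}.

Case (1) follows from \eqref{eqh} and Lemma~\ref{LemPointed}. In case (2), Corollary~\ref{CorGen} and \eqref{eqh} give $f(A)=m-2$ and $\sigma(A)=\min(h,m-2)$. It remains to prove that $\sigma^\ast(A)\le m-2$ when $h\ge m-1$.

If $m=1$, then $W_0\cong V_1$ by \eqref{eqBGG}. This module is one-dimensional, so it is a cell module of $H_1$. Two cell modules of $A$ are thus isomorphic. If $m\ge2$, the table shows that either $H_m$ is semisimple or Lemma~\ref{LemBMW} applies. We conclude by Proposition~\ref{PropOrder}.
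\end{proof}

\begin{ex}
Definition~\ref{DefPointed} only requires adding strands on one side, so it also covers cyclotomic quotients. Let $\mk$ be algebraically closed with $\charr(\mk)\ne2$, and consider a cyclotomic Brauer category with admissible parameters. By \cite{GRS} its even part is a tower, whose layers are degenerate cyclotomic Hecke algebras. These are cellular and self-injective. The set $Y$ is as before, except that cups may carry dots. The proof of Lemma~\ref{LemPointed} applies, with $\partial$ deleting only undotted cups.

If some dotted or undotted loop has non-zero value, then $F$ is an equivalence. Otherwise, Corollary~\ref{CorGen} shows that the cyclotomic Nazarov-Wenzl algebra $A$ on $2m$ strands has $f(A)=m-2$ and $\sigma(A)=\min(m-2,\sigma(H_0),\ldots,\sigma(H_m))$.
\end{ex}

\section{The Jones algebras}\label{SecJones}

Throughout this section, $\cC$ is the even Jones tower with $\delta=0$, and $n=2m$. The functor $T$ is not available. However, the morphisms $u_i$ and $r_j$ of the Temperley-Lieb category lie in $\cC$, and (P2) holds as before. So $L$ and $K$ are defined, and Lemmata~\ref{LemDepth} and~\ref{LemAcyc} remain valid. It is Lemma~\ref{LemK} that fails.

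\subsection{Annular modules}
The objects $1,\ldots,m$ are retracts of $m$. We therefore identify $A$-modules with modules over the full subcategory on these objects, so that $F$ is restriction.

We write $\cup\in\cC(0,1)$ for the cup, $\cap\in\cC(1,0)$ for the cap, and $s\in\cC(1,1)$ for the transposition. Let $W_\pm=F\Delta_1(\mk_\pm)$, where $s$ acts on $\mk_\pm$ by $\pm1$. The space $W_0(j)=P_0(j)$ has as basis the non-crossing matchings $M$ of $2j$ points on a circle. The faces of $M$ are the vertices of a tree, whose edges correspond to the arcs of $M$.

For $j\geq1$, the space $P_1(j)$ has a basis consisting of the diagrams $M\cap$ and $[M,\alpha]$. Here $\alpha$ is an oriented arc of $M$, which is cut open to give two propagating lines. We have
$$[M,\alpha]\cup=M,\qquad (M\cap)\cup=0,$$
and right multiplication by $s$ reverses $\alpha$. In particular, $H_0(K)=L$. We also set
$$x=d_1=u_0-u_1\in\cC(1,2),\qquad\text{so that}\quad x\cup=0.$$

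Let $\cA$ be the category on the positive objects spanned by isotopy classes of non-crossing annular diagrams, in which any closed loop gives zero. It is a quotient of the affine Temperley-Lieb category of \cite{GL2}, and it maps onto the positive part of $\cC$. The full twist $\tau$ of the annulus commutes with all morphisms. Two annular diagrams that have propagating lines define the same Jones diagram if and only if they differ by a power of $\tau$. This is seen by cutting along a propagating line. Consequently, an $\cA$-module gives an $A$-module whenever $\tau$ acts trivially and all diagrams without propagating lines act as zero.

Let $\widehat W(j)$ be spanned by the annular diagrams with $2j$ outer dots, no inner dots and no loops. These are the matchings with a marked face, namely the face containing the hole. The twist acts trivially, and a diagram without propagating lines always creates a loop. So $\widehat W$ is an $A$-module.

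\subsection{Two extensions}

\begin{lemma}\label{LemExt1}
For $m\ge2$ there is a non-split exact sequence
\begin{equation}\label{eqHat}
0\to W_-\to\widehat W\to W_0\to0.
\end{equation}
\end{lemma}
\begin{proof}
The surjection forgets the marking. Let $v$ and $v'$ be the two markings of $\cup$, where $v$ marks the face enclosed by the cup in its planar drawing. The vector $v-v'$ is negated by $s$, so it defines a morphism $W_-\to\widehat W$. This sends $[M,\alpha]$ to the difference of the two faces adjacent to $\alpha$. Since the faces form a tree, these differences, one for each arc, are a basis of the kernel. So the sequence is exact.

A section would send $\cup$ to a vector $bv+b'v'$ with $b+b'=1$. From $s\cup=\cup$ we get $b=b'$. We have $xv'=0$, whereas $xv$ is the difference of two distinct markings of the matching $(12)(34)$. So $x\cup=0$ forces $b=0$, a contradiction.
\end{proof}

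\begin{lemma}\label{LemExt2}
For $m\ge2$ we have $\Ext^2_A(W_0,W_0)\ne0$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the kernel of $FP_1\to W_0$. Since $FP_1$ is projective, it suffices to find a non-zero class in $\Ext^1_A(\Omega,W_0)$.

Let $G$ be the quotient of $\cA(1,-)$ by the diagrams without propagating lines. It is free over $\mk[\tau^{\pm1}]$, and $G/(\tau-1)G=F\Delta_1(H_1)$. Let $\pi:G\to W_0$ be the surjection given by composition with $\cup$. Set $G'=\ker\pi$ and $E=G'/(\tau-1)G'$. Then $E$ is an $A$-module, and there is an exact sequence
$$0\to W_0\xrightarrow{\ \iota\ }E\to G'/(\tau-1)G\to0,\qquad\iota(\pi(g))=(\tau-1)g.$$
The quotient map $FP_1\to F\Delta_1(H_1)$ sends $\Omega$ into $G'/(\tau-1)G$. Suppose that the pull-back of the sequence to $\Omega$ splits, so that this map lifts to $\phi:\Omega\to E$.

Regard $u_0$ and $u_1$ as planar annular diagrams, and let $\tilde x=u_0-u_1\in G'(2)$. Then $\phi(x)=\tilde x+\iota(w)$ for some $w\in W_0(2)$. Let $c\in\cA(2,1)$ be the planar diagram that caps the dots $2$ and $3$. Let $\rho\in\cA(2,2)$ be the half twist with $\rho u_0=u_1$, and orient the full twist so that $\tau=\rho^2$. In $G$ we have
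$$c\tilde x=0,\qquad(1+\rho)\tilde x=-(\tau-1)u_0.$$
In the Jones category, $cx=0$ and $(1+\rho)x=0$. Furthermore, $\rho$ acts trivially on $W_0(2)$. Applying $\phi$ to the last two relations thus gives
$$cw=0,\qquad 2w=\pi(u_0).$$
This is impossible, since $c\,\pi(u_0)=\cup\ne0$.
\end{proof}

\subsection{Depth of the standard modules}

\begin{lemma}\label{LemJonesDepth}
Let $N=\Delta_a(U)$. If $m\ge2$, then $N$ has depth at least $2$. If $m\ge3$, there is an injection
$$\Ext^2_C(L,N)\hookrightarrow\{v\in N(1)\mid sv=-v\}.$$
\end{lemma}
\begin{proof}
We use the low degree terms of \eqref{eqSS}, together with $H_0(K)=L$ and Lemma~\ref{LemAcyc}. They give the first claim, and for $m\ge3$ they give
$$\Ext^2_C(L,N)\cong\Hom_C(H_1(K),N).$$
Let $Z\subset H_1(K)$ be generated by the class of the cycle $1-s\in P_1(1)$. We claim that $H_1(K)/Z$ vanishes on every object $j\ge1$.

The boundaries in $P_1(j)$ are the elements $gx$ with $g\in\cC(2,j)$. Taking $g=[M,\alpha](1_1\otimes\cap)$ shows that $M\cap$ is a boundary. Next, let $\alpha\neq\beta$ be arcs of $M$ bordering a common face. Put the hole in that face and cut both arcs open towards it. This gives a diagram $g$ with $gx=[M,\alpha]-[M,\beta]$, for suitable orientations. Any two arcs are linked by a chain of such pairs. So, modulo boundaries and left multiples of $1-s$, the space $P_1(j)$ is spanned by one element $[M,\alpha]$ for each $M$. These elements map to a basis of $P_0(j)$, which proves the claim.

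Thus $H_1(K)/Z$ is a sum of copies of $L$. Since $\Hom_C(L,N)=0$, a morphism $H_1(K)\to N$ is determined by its value on $1-s$. This value is negated by $s$.
\end{proof}

\begin{rem}
The proof of \cite[Lemma~9.2.8]{CZ} asserts that $\Omega$ is generated by $x$. In the Brauer category, capping the dots $1$ and $3$ of $x$ gives $s-1$. That cap is not a Jones diagram. In the Jones category we have $\cC(2,1)x=\mk\,{\cup\cap}$, which does not contain the element $1-s$ of $\Omega$. This accounts for the discrepancy with \cite{CZ}.
\end{rem}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{ThmD}]
Part (1) consists of Lemmata~\ref{LemExt1} and~\ref{LemExt2}.

In part (2), all layers are split semisimple and $\charr(\mk)\ne2$. The only cell module $N$ of $C$ for which $s$ has eigenvalue $-1$ on $N(1)$ is $\Delta_1(\mk_-)$. Hence all the others have depth at least $3$, by Lemma~\ref{LemJonesDepth}. By Lemma~\ref{LemDepth}, morphisms and first extensions into a cell module $W\ne W_-$ can be computed over $C$. They therefore obey the cell order, and $\Ext^1_A(W_0,W)=0$. The same lemmata and Lemma~\ref{LemExt1} show that $\Ext^1_A(W_0,W_-)$ is one-dimensional, spanned by \eqref{eqHat}.

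Since $\cap(1-s)=0$, the idempotent $\varepsilon=(1-s)/2$ satisfies $F(C\varepsilon)\cong W_-$. So $W_-$ is projective and $\Hom_A(W_-,W)=\varepsilon W(1)$. This space is $\mk$ for $W=W_-$ and zero for the other cell modules. Placing $W_-$ on top thus gives a standard system.

Applying $\Hom_A(-,W)$ to \eqref{eqHat} now yields
$$\Ext^1_A(\widehat W,W)=0\ \text{ for all cell modules }W,\qquad\Hom_A(\widehat W,W_-)=0.$$
So $A\oplus\widehat W$ is Ext-projective among the modules with a cell filtration. Every cell module is a quotient of a summand of $A\oplus\widehat W$, with a kernel that has a cell filtration. For $W_0$ this is \eqref{eqHat}, and for the others we apply $F$ to the projective covers in Section~\ref{SecCell}. Hence every indecomposable Ext-projective is a summand of $A\oplus\widehat W$. By \cite[Theorem~2]{DR}, as in the proof of \cite[Lemma~5.3.1]{CZ}, the Schur algebra is $\End_A(A\oplus\widehat W)^{\op}$.

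It is not $2$-faithful, by Lemma~\ref{LemExt2} and because standard modules have no self-extensions. Its Cartan matrix is not symmetric, since $\Hom_A(W_-,\widehat W)\ne0$ while $\Hom_A(\widehat W,W_-)=0$. So it is not cellular, by \cite{GL1}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ThmA} and~\ref{ThmC} in case (3)]
If $m=1$, then $W_0\cong W_+$ while $\Hom_C(P_0,\Delta_1(\mk_+))=0$. So all three invariants are $-1$.

Let $m\ge2$. By Lemmata~\ref{LemJonesDepth} and~\ref{LemDepth}, the cover is $0$-faithful. It is not $1$-faithful by Lemma~\ref{LemExt1}, since $P_0$ is projective. This proves Theorem~\ref{ThmC}.

For Theorem~\ref{ThmA} we may assume that $h=\infty$, by \eqref{eqh}. The previous paragraph then gives $\sigma(A)=0$. If $m\ge3$, Theorem~\ref{ThmD} gives $\sigma^\ast(A)=1$. If $m=2$, the kernel of the surjection $W_+\to W_0$ vanishes on the object $1$. It is thus an $H_2$-module, and has a cell filtration. So $W_+$ has two cell filtrations, only one of which involves $W_0$. Lemma~\ref{LemEuler} gives $\sigma^\ast(A)=0$.
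\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorB}]
If $\sigma^\ast(A)\ge1$, apply Lemma~\ref{LemEuler} with $t=1$. Otherwise $h\le0$, or $A$ is degenerate with $m\le2$.

If $h=-1$, or if $A$ is degenerate with $m=1$, we found two isomorphic cell modules. If $h=0$, the proof of Lemma~\ref{LemHecke} gives a short exact sequence on which the multiplicities are not additive. In the remaining case, $A$ is degenerate with $m=2$ and $h\geq1$, so the layers are semisimple. The Jones algebra was treated in the previous proof. For the other families, \eqref{eqBGG} gives two cell filtrations of $F\Delta_1(V_1)$, only one of which involves $W_0$.
\end{proof}

\end{document}
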